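\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathcal F}
\newcommand{\Ai}{\mathrm{Ai}}\newcommand{\Ke}{K_{\rm edge}}
\newcommand{\Tin}{T^{\rm in}}\newcommand{\Tout}{T^{\rm out}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\title{Edge universality for orthogonal polynomial ensembles\\ in several real variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the determinantal point process on $\R^d$ built from the polynomials of total degree at most $n$ and the weight $e^{-2nQ}$, where $Q$ is a confining $C^3$ potential with positive definite Hessian. At every boundary point of the droplet, we prove that the correlation kernel, rescaled by $n^{-2/3}$, converges at a polynomial rate to the spectral projector of $-\Delta+u_1$ on negative energies. No symmetry or product structure is assumed. For $d\ge2$ we deduce that the outermost particle obeys a Gumbel law, with explicit normalisation. The proof adapts the propagator method of semiclassical analysis to a projector which is not given as a function of a differential operator.
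\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q:\R^d\to\R$ be a confining potential and let $\mathcal P_n$ be the space of polynomials in $d$ variables of total degree at most $n$. We denote by $\Pi_n$ the orthogonal projector of $L^2(\R^d)$ onto
\[
\mathcal H_n=\{pe^{-nQ}:p\in\mathcal P_n\},\qquad N=\dim\mathcal H_n=\tbinom{n+d}{d}.
\]
Its integral kernel is the weighted \emph{Christoffel--Darboux kernel}. It is the correlation kernel of the \emph{orthogonal polynomial ensemble}, the determinantal point process with law
\begin{equation}\label{law}
\mathbb P_n[\mathrm dx_1\cdots\mathrm dx_N]\propto\det\big[x_j^{\mathbf k}\big]^2_{j\le N,\,|\mathbf k|\le n}\ \prod_{j=1}^Ne^{-2nQ(x_j)}\dd x_j .
\end{equation}

For $d=1$, \eqref{law} is the eigenvalue law of a unitary-invariant random matrix, and the Airy kernel describes its edge. For $Q=|x|^2/2$ and any $d$, it is the ground state of free fermions in a harmonic trap. For other potentials in dimension $d\geq2$, there is neither a Riemann--Hilbert problem nor a differential equation at hand. Berman and Ortega-Cerd\`a \cite{BO} raised the problem of extending the one-dimensional universality theorems to several real variables. In this article we settle that problem at the soft edge, for potentials with positive definite Hessian.

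\subsection{Main results}

\subsubsection{Setting and assumptions}

\begin{defn}
A potential $Q\in C^3(\R^d,\R)$ satisfies (H) if $\nabla^2Q(x)$ is positive definite for every $x$ and $Q(x)\to+\infty$ as $|x|\to\infty$.
\end{defn}

We assume (H) throughout. Let $V_Q$ be the supremum of the plurisubharmonic functions on $\C^d$ which are at most $\log^+|z|+O(1)$ on $\C^d$ and at most $Q$ on $\R^d$. The \emph{droplet} is the contact set $S=\{x\in\R^d:V_Q(x)=Q(x)\}$. It carries the weighted equilibrium measure \cite[Appendix B]{ST}.

We write $\fint$ for the mean over $\varphi\in[-\pi,\pi]$. For each $x\in\R^d$, Lemma~\ref{lem:U} below provides a unique vector $b=b(x)$ such that
\begin{equation}\label{MRS}
\fint\nabla Q(x-b+b\cos\varphi)\dd\varphi=0 .
\end{equation}
With this $b$, we define an \emph{effective potential} and an \emph{effective mass},
\begin{equation}\label{UM}
\begin{aligned}
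U(x)&=\fint b\cdot\nabla Q(x-b+b\cos\varphi)\cos\varphi\dd\varphi,\\
M(x)&=\fint\nabla^2Q(x-b+b\cos\varphi)(1+\cos\varphi)\dd\varphi,
\end{aligned}
\end{equation}
and we set $\beta(x)=b\cdot M(x)b$. For instance, if $Q=|x|^2/2+P$ with $P$ a convex quartic form, then $b=x$, $U=|x|^2/2+\frac32P$ and $M=\mathrm I+\frac12\nabla^2P$.

\begin{prop}\label{prop:droplet}
The droplet is $S=\{U\le1\}$. It is compact, its boundary is the $C^2$ hypersurface $\{U=1\}$, and $\beta>0$ on this boundary.
\end{prop}

\subsubsection{Universal limit at the edge}

Let $x_0\in\partial S$ and evaluate $b,M,\beta$ at $x_0$. Let
\begin{equation}\label{scale}
\eps=\Big(\frac2{\beta n}\Big)^{1/3},\qquad Ae_1=\frac b2,\qquad A^{\mathsf T}MA=\frac\beta4\,\mathrm I ,
\end{equation}
where $A$ is any real matrix with these two properties. One can take $A=\frac12\sqrt\beta M^{-1/2}O$ for a suitable orthogonal matrix $O$. The rescaled kernel is
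\[
K_{x_0,n}(u,u')=\eps^{2d}\,|\det A|\ \Pi_n(x_0+\eps^2Au,\,x_0+\eps^2Au').
\]
Its limit will be the kernel of $\Ke=\mathbf 1_{(-\infty,0]}(H)$, where $H=-\Delta+u_1$. Writing $u=(u_1,u_\perp)$,
\begin{equation}\label{Kedge}
\Ke(u,u')=\int_{\R^{d-1}}\int_0^\infty\Ai(u_1+|\eta|^2+s)\,\Ai(u_1'+|\eta|^2+s)\,e^{i\eta\cdot(u_\perp-u'_\perp)}\,\frac{\mathrm ds\dd\eta}{(2\pi)^{d-1}} .
\end{equation}

\renewcommand\thetheorem{I.1}
\begin{theorem}\label{thm:kernel}
Let $Q$ satisfy (H) and let $R=(\log n)^{3/4}$. There exist $c=c(d)>0$ and $C=C(Q)$ such that for all $n\ge2$ and all $x_0\in\partial S$,
\begin{equation}\label{abs}
\sup_{|u|,|u'|\le R}\big|K_{x_0,n}(u,u')-\Ke(u,u')\big|\le Cn^{-c}.
\end{equation}
In the forbidden region, the density is also approximated with a small relative error:
\begin{equation}\label{rel}
\sup_{0\le r\le R/2}\Big|\frac{K_{x_0,n}(re_1,re_1)}{\Ke(re_1,re_1)}-1\Big|\le Cn^{-c}.
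\end{equation}
\end{theorem}

The Laplace functional of a determinantal process is a Fredholm series in its kernel \cite{So}. By \eqref{abs} and Hadamard's inequality, one can pass to the limit in this series, which gives the following.

\renewcommand\thetheorem{I.2}
\begin{theorem}
Let $Q$ satisfy (H) and let $x_0\in\partial S$. Under $\mathbb P_n$, the point process $\{\eps^{-2}A^{-1}(x_j-x_0)\}_{j\le N}$ converges in distribution to the determinantal process with kernel $\Ke$.
\end{theorem}

The heuristic picture is as follows. Let $\mathcal N$ be the operator equal to $j$ on the orthogonal complement of $\mathcal P_{j-1}e^{-nQ}$ in $\mathcal P_je^{-nQ}$, so that $\Pi_n=\mathbf 1_{\mathcal N\le n}$. Near $x_0$, $\mathcal N/n$ should behave like the quantization, with $\hbar=1/n$, of $\frac12\xi\cdot M^{-1}\xi+U(x)$. The scaling \eqref{scale} then turns $\eps(\mathcal N-n)$ into $H$. The proof does not rely on this picture.

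\subsubsection{The outermost particle}

We measure how far a point lies outside the droplet by
\[
\mathfrak d(x)=(2/\beta(x))^{1/3}\,(U(x)-1)\quad\text{for }x\notin S,\qquad\mathfrak d=0\text{ on }S .
\]
With $\mathrm d\mathsf s$ the surface measure, let
\[
\Upsilon=\frac{2^{d/2-1}}{(8\pi)^{(d+1)/2}}\int_{\partial S}\Big(\frac\beta2\Big)^{\frac{d+2}6}\frac{\sqrt{\det M}}{|\nabla U|}\dd\mathsf s .
\]

\renewcommand\thetheorem{II.1}
\begin{theorem}\label{thm:gumbel}
Let $d\ge2$, let $Q$ satisfy (H) and set
\[
a_n=\tfrac{2(d-1)}3\log n-\tfrac{d+5}6\log\big(\tfrac{d-1}2\log n\big)+\log\Upsilon .
\]
Then, for every $\lambda\in\R$,
\[
\lim_{n\to\infty}\mathbb P_n\Big[\tfrac43\,n\max_{j\le N}\mathfrak d(x_j)^{3/2}\le a_n+\lambda\Big]=\exp(-e^{-\lambda}).
\]
\end{theorem}

This statement takes the place of the Tracy--Widom law \cite{TW} in dimension $d\ge2$.

\subsection{Discussion and related works}

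\subsubsection{Random matrices and free fermions}
For $d=1$, convergence to the Airy kernel is classical \cite{DKMVZ,PS,LL}, and the equations \eqref{MRS} and $U=1$ are those of Mhaskar, Rakhmanov and Saff \cite{ST}. In higher dimension, the kernel \eqref{Kedge} was found by Dean, Le Doussal, Majumdar and Schehr for trapped fermions \cite{DLMS15}. They also derived a Gumbel law for the farthest fermion in a rotation-invariant trap \cite{DLMS17}. Rigorous edge asymptotics were obtained by Hanin, Zelditch and Zhou for the harmonic oscillator \cite{HZZ}, and by Deleporte and Lambert for general smooth Schr\"odinger operators \cite{DL}. These results apply to \eqref{law} when $Q$ is quadratic. We know of no earlier soft edge theorem for \eqref{law} with $d\ge2$ and $Q$ not quadratic.

\subsubsection{Orthogonal polynomials in several variables}
The macroscopic behaviour of such ensembles is described by pluripotential theory \cite{BBW,Be}. Bounds on the diagonal of the kernel are proved in \cite{BO,MV}, and a central limit theorem in the cube is proved in \cite{BH}. For fixed measures, Kro\'o and Lubinsky established bulk universality on the ball and the simplex \cite{KL1}, and hard edge universality on the ball \cite{KL2}. See \cite{Hu} for recent work on limits at the bulk scale $1/n$. For weights on $\C^d$ the edge belongs to a different class, governed by the error function; see \cite{HW} for $d=1$ and \cite{Mo} for results and conjectures when $d\ge2$.

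\subsubsection{Origin of the method}
The strategy comes from \cite{DL}. There, a parametrix for the quantum propagator is integrated in time against a frequency cutoff. A Tauberian argument then restores the sharp projector, and Agmon estimates handle the forbidden region.

Here we have no equation from which to construct the propagator $e^{-it\mathcal N}$. The new step is to replace it by two explicit, one-sided parametrices. The non-negative frequencies of the first one lie \emph{exactly} in $\mathcal H_n$. The negative frequencies of the second one are \emph{exactly} orthogonal to $\mathcal H_n$. At the edge scale both are close to $e^{-itH}$, which is enough for the Tauberian argument.

The classical trajectories are ellipses. Restricting polynomials to ellipses is a known technique for Bernstein inequalities and extremal functions of convex bodies; see \cite{BLMR} and the works of Lundin and Sarantopoulos cited there. The holomorphic covector $\omega_f$ below is modelled on Lempert's dual map \cite{Le}, and the first parametrix is a superposition of Gaussian beams in the spirit of \cite{Ra}.

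\subsubsection{A few perspectives}
The exponent $c$ given by our proof is small, whereas the error for Schr\"odinger operators in \cite{DL} is $O(\hbar^{1/3})$. Convexity is essential to our first parametrix, and we prove nothing about regular edges of non-convex potentials.

\subsection{Organisation and notation}

Section~\ref{sec:2} introduces the ellipses, derives Agmon estimates and proves Proposition~\ref{prop:droplet}. Theorem~\ref{thm:kernel} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:gumbel} in Section~\ref{sec:4}. We use the following conventions.
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|G\|_\Sigma=\|G\|+\|uG\|+\|\nabla G\|$.
\item $D=-i\nabla$, $\widehat G(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot u}G(u)\dd u$, and $B_r=\{|\cdot|\le r\}\subset\R^d$.
\item The product $z\cdot z'$ is bilinear on $\C^d$.
\item Constants $c,C$ may depend on $Q$, but exponents of $\eps$ and $L$ depend only on $d$. We always assume that $n$ is large.
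\item $E(x,y)=Q(x)-Q(y)-\nabla Q(y)\cdot(x-y)$. By (H), for $y$ in a compact set and all $x\in\R^d$,
\begin{equation}\label{convex}
E(x,y)\ge c\min(|x-y|^2,|x-y|).
\end{equation}
\end{itemize}

\section{Semiclassical techniques for weighted polynomials}\label{sec:2}

\subsection{Ellipses and the effective potential}

For $x,b,v\in\R^d$, consider the possibly degenerate ellipse
\[
f(\theta)=f_{x,b,v}(\theta)=x-b(1-\cos\theta)+v\sin\theta .
\]
It is a Laurent polynomial $f[\zeta]$ in $\zeta=e^{i\theta}$, with at most a simple pole at $0$. Shifting $\theta$ gives another ellipse: $f(\theta+\cdot)=f_{f(\theta),-f''(\theta),f'(\theta)}$. We define
\[
\Lambda(x,b,v)=\mathrm{p.v.}\!\fint\frac{Q(f_{x,b,v}(\varphi))-Q(x)}{1-\cos\varphi}\dd\varphi,\qquad\Lambda_0(x,b)=\Lambda(x,b,0).
\]
Let $M(x,b)$ be the matrix in \eqref{UM}, for an arbitrary $b$.

\begin{lem}\label{lem:U}
The function $\Lambda_0$ is $C^2$ and, locally uniformly,
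\begin{equation}\label{Lambda}
\partial_x\Lambda_0=-M(x,b)b,\qquad\partial_b\Lambda_0=-\fint\nabla Q(f_{x,b,0}),\qquad\Lambda=\Lambda_0+\tfrac12v\cdot M(x,b)v+O(|v|^3).
\end{equation}
Equation \eqref{MRS} has a unique solution $b(x)$, which is $C^2$ and minimises $\Lambda_0(x,\cdot)$. Moreover,
\[
U(x)=-\Lambda_0(x,b(x)),\qquad\nabla U=Mb,\qquad U(x)\ge\tfrac12(Q(x)-Q(0)).
\]
\end{lem}

\begin{proof}
Since $(1-\cos\varphi)^{-1}=-\frac{\mathrm d}{\mathrm d\varphi}\cot\frac\varphi2$, an integration by parts gives
\begin{equation}\label{L0}
\Lambda_0(x,b)=-\fint(1+\cos\varphi)\,b\cdot\nabla Q(f_{x,b,0}(\varphi))\dd\varphi .
\end{equation}
This yields the regularity and the $x$-derivative. The $b$-derivative is read from the definition. In the Taylor expansion in $v$, the linear term is odd in $\varphi$, and $\sin^2\varphi/(1-\cos\varphi)=1+\cos\varphi$. This proves \eqref{Lambda}.

Next, $\partial_b^2\Lambda_0=\fint(1-\cos\varphi)\nabla^2Q(f_{x,b,0})$ is positive definite. For $b\ne0$, the quotient $(Q(x-sb)-Q(x))/s$ increases to a limit in $(0,\infty]$ as $s\to\infty$. By monotone convergence, $\Lambda_0(x,sb)\to+\infty$. Thus $\Lambda_0(x,\cdot)$ has exactly one critical point, which is its minimum. The implicit function theorem gives $b\in C^2$. The identities for $U$ and $\nabla U$ follow from \eqref{L0}, \eqref{MRS} and \eqref{Lambda}. Finally, $\Lambda_0(x,x/2)\le\frac12(Q(0)-Q(x))$ by convexity of $Q$.
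\end{proof}

\subsection{Two holomorphic functions attached to an ellipse}

A real $2\pi$-periodic $C^2$ function $h$ is the real part, on the unit circle, of a function $\mathcal Sh$ which is holomorphic in the disc and $C^1$ up to the circle, with $\mathcal Sh(0)=\fint h$. Its imaginary part $\tilde h$ satisfies
\[
\tilde h(\theta)=-\mathrm{p.v.}\!\fint h(\theta+\varphi)\cot\tfrac\varphi2\dd\varphi,\qquad\tilde h'(\theta)=\mathrm{p.v.}\!\fint\frac{h(\theta)-h(\theta+\varphi)}{1-\cos\varphi}\dd\varphi .
\]
We define the \emph{action} and the \emph{momentum} along an ellipse $f$ by
\[
\A_f(\theta)=\int_0^\theta\big(1+\Lambda(f,-f'',f')\big),\qquad\xi_f(\theta)=\mathrm{p.v.}\!\fint\nabla Q(f(\theta+\varphi))\cot\tfrac\varphi2\dd\varphi .
\]
Taking $h=Q\circ f$ and $h=\nabla Q\circ f$, we obtain holomorphic functions $g_f$ and $\omega_f$ on the disc such that
\begin{equation}\label{gomega}
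g_f(e^{i\theta})=Q(f(\theta))+i(\theta-\A_f(\theta)),\qquad\omega_f(e^{i\theta})=\nabla Q(f(\theta))-i\xi_f(\theta),
\end{equation}
and $\omega_f(0)=\fint\nabla Q(f)$. We call $f$ \emph{balanced} if $\omega_f(0)=0$.

\begin{lem}\label{lem:exact}
Let $f$ be an ellipse.
\begin{enumerate}
\item[(i)] If $\psi=pe^{-nQ}\in\mathcal H_n$, then $e^{in\A_f(\theta)}\psi(f(\theta))$ is the boundary value of the holomorphic function $\zeta^np(f[\zeta])e^{-ng_f(\zeta)}$. In particular, its Fourier coefficients of negative index vanish.
\item[(ii)] Suppose that $f$ is balanced, and let
\[
\Phi_f(\theta,x)=\exp n\Big(-E(x,f(\theta))+i\xi_f(\theta)\cdot(x-f(\theta))+i\A_f(\theta)\Big).
\]
Then the Fourier coefficients of $\theta\mapsto\Phi_f(\theta,\cdot)$ of non-negative index belong to $\mathcal H_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{gomega}, because $\zeta^np(f[\zeta])$ is a polynomial in $\zeta$.

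For (ii), the zero of $\omega_f$ at the origin cancels the pole of $f$. Hence
\[
\exp n\big(g_f(\zeta)+\omega_f(\zeta)\cdot(x-f[\zeta])\big)=\sum_{j\ge0}p_j(x)\zeta^j
\]
is holomorphic in the disc. The variable $x$ enters only through $\omega_f(\zeta)\cdot x=O(\zeta)$, so $p_j\in\mathcal P_j$. By \eqref{gomega}, the left-hand side equals $e^{in\theta}e^{nQ(x)}\overline{\Phi_f(\theta,x)}$ on the circle. The coefficient of index $l\le n$ of $\Phi_f$ is therefore $\overline{p_{n-l}}\,e^{-nQ}$, and the coefficients of index $l>n$ vanish.
\end{proof}

\subsection{Agmon estimates}

For $\sigma>0$, let $m_\sigma=\cosh\sigma-\cos\varphi$. Then $P_\sigma=\sinh\sigma/m_\sigma$ is the Poisson kernel of the disc at $e^{-\sigma}$. We set
\[
I(x,b,v,\sigma)=\sigma+\fint\big(Q(x-bm_\sigma+v\sin\varphi)-Q(x)\big)P_\sigma\dd\varphi .
\]

\begin{lem}\label{lem:agmon}
For $\psi=pe^{-nQ}\in\mathcal H_n$,
\begin{equation}\label{poisson}
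|p(x+iv\sinh\sigma)|\,e^{-nQ(x)-nI(x,b,v,\sigma)}\le\fint|\psi(x-bm_\sigma+v\sin\varphi)|\,P_\sigma\dd\varphi .
\end{equation}
For fixed $b,v,\sigma$, the left-hand side has norm at most $\|\psi\|$ in $L^2(\mathrm dx)$. Moreover, for bounded $x,b,v,\sigma$ and with $M=M(x,b)$,
\begin{equation}\label{Iexp}
I\le\sigma(1+\Lambda_0)+\frac{\sigma^3}6\,b\cdot(Mb+\partial_b\Lambda_0)+\frac\sigma2\,v\cdot Mv+C(\sigma^5+\sigma^3|v|^2+\sigma|v|^3).
\end{equation}
\end{lem}

\begin{proof}
The ellipse $f(\varphi)=x-bm_\sigma+v\sin\varphi$ satisfies $f[e^{-\sigma}]=x+iv\sinh\sigma$ and $\sigma+\re g_f(e^{-\sigma})=Q(x)+I$. Thus \eqref{poisson} is the Poisson formula for the function in Lemma~\ref{lem:exact}(i). The $L^2$ bound follows from Minkowski's inequality.

Let first $v=0$. We have $\partial_\sigma P_\sigma=-\partial_\varphi(\sin\varphi/m_\sigma)$ and $\sinh^2\sigma+\sin^2\varphi=m_\sigma(\cosh\sigma+\cos\varphi)$. An integration by parts gives
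\[
\partial_\sigma I=1-\fint(\cosh\sigma+\cos\varphi)\,b\cdot\nabla Q(x-bm_\sigma)\dd\varphi .
\]
This is a $C^2$ function of $\cosh\sigma$. By \eqref{L0} and \eqref{Lambda}, it equals $1+\Lambda_0+\frac{\sigma^2}2b\cdot(Mb+\partial_b\Lambda_0)+O(\sigma^4)$. Since $I\to0$ as $\sigma\to0$, we obtain \eqref{Iexp} for $v=0$.

In general, we expand in $v$. The linear term is odd in $\varphi$. For the other terms we use $\nabla^2Q\ge0$ and $P_\sigma\sin^2\varphi\le(1+\cos\varphi)\sinh\sigma$.
\end{proof}

\begin{prop}\label{prop:tail}
For $n^{-2/3}\le\kappa\le1$, one has $\int_{\{U\ge1+\kappa\}}\Pi_n(x,x)\dd x\le Cn^{2d}e^{-cn\kappa^{3/2}}$.
\end{prop}

\begin{proof}
Let $\psi\in\mathcal H_n$ with $\|\psi\|=1$. First take $\sigma=1$, $v=0$ and $b=x/(2\cosh1+2)$. Then $x-bm_\sigma=\mu(\varphi)x$ with $\frac12\le\mu\le1$. By convexity, $I\le1-c(Q(x)-Q(0))\le-1$ outside a fixed ball. By \eqref{poisson}, the mass of $|\psi|^2$ outside this ball is at most $2^de^{-2n}$.

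Cover the ball by $O(\kappa^{-d/2})$ cubes of side $c_1\sqrt\kappa$. On the cube with centre $x'$, take $b=b(x')$, $v=0$ and $\sigma=c_1\sqrt\kappa$. Since $b(x)$ is a critical point of $\Lambda_0(x,\cdot)$,
\begin{equation}\label{second}
\Lambda_0(x,b(x'))=-U(x)+O(|x-x'|^2).
\end{equation}
If $c_1$ is small, \eqref{Iexp} gives $I\le-\sigma\kappa/2$ at the points of the cube where $U\ge1+\kappa$. By Lemma~\ref{lem:agmon}, these points carry mass at most $e^{-n\sigma\kappa}$. It remains to sum over the cubes and over an orthonormal basis of $\mathcal H_n$.
\end{proof}

\subsection{The droplet}

\begin{proof}[Proof of Proposition~\ref{prop:droplet}]
By Lemma~\ref{lem:U}, $\{U\le1\}$ is compact, and it contains the minimiser of $Q$, where $b=0$. If $U(x)\ne0$ then $b(x)\ne0$, so $b\cdot\nabla U=\beta>0$. Since $\nabla U=Mb$ is $C^1$, it only remains to identify $S$.

Let $U(x)>1$ and let $\mathsf w$ be a competitor in the definition of $V_Q$. For $f=x-b(x)m_\sigma$, the function $\mathsf w(f[\zeta])+\log|\zeta|$ is bounded above near $0$, hence subharmonic in the disc. Therefore $\mathsf w(x)\le Q(x)+I(x,b(x),0,\sigma)$. By \eqref{Iexp}, $I<0$ for small $\sigma$, so $x\notin S$.

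Let $U(x)\le1$. The ellipse $f=f_{x,b(x),0}$ is balanced. For $z\in\C^d$ and $\sigma\ge0$, put
\[
\Psi(z,\sigma)=\sigma+\max_{|\zeta|=e^{-\sigma}}\re\big(g_f(\zeta)+\omega_f(\zeta)\cdot(z-f[\zeta])\big),\qquad\mathsf w(z)=\inf_{\sigma>0}\Psi(z,\sigma).
\]
Viewed as a function of $(z,\sigma+i\theta)$, $\Psi$ is plurisubharmonic and independent of $\theta$. Kiselman's minimum principle \cite{Ki} states that its infimum over $\sigma$ is then plurisubharmonic. Letting $\sigma\to0$ and using $E\ge0$ gives $\mathsf w\le Q$ on $\R^d$. Taking $\sigma=\log(2+|z|)$ gives $\mathsf w\le\log^+|z|+C$.

Finally, $\Psi(x,\cdot)$ is convex and $\Psi(x,0)=Q(x)$. Take $\zeta=e^{-\sigma}$ in the maximum. Since $x-f[\zeta]=O(\sigma^2)$, the Cauchy--Riemann equations for $g_f$ give
\[
\Psi(x,\sigma)\ge Q(x)+\sigma(1-U(x))+o(\sigma).
\]
Hence $\Psi(x,\cdot)$ is non-decreasing. Thus $\mathsf w(x)=Q(x)$ and $x\in S$.
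\end{proof}

\section{The projector at the edge at microscopic scale}\label{sec:3}

Fix $x_0\in\partial S$. The spaces $\mathcal P_n$ and the constructions above are covariant under affine maps, so we may replace $Q$ by $Q(x_0+A\,\cdot)$. Then
\begin{equation}\label{normal}
x_0=0,\qquad b_0:=b(0)=2e_1,\qquad M(0)=\tfrac\beta4\mathrm I,\qquad n\tfrac\beta2=\eps^{-3}.
\end{equation}
Since $\partial S$ is compact, all estimates in this section are uniform in $x_0$ and $A$. Let $\F_n=\{\eps^d\psi(\eps^2\,\cdot):\psi\in\mathcal H_n\}$ and let $K_n$ be the orthogonal projector onto $\F_n$. Its kernel is $K_{x_0,n}$.

\subsection{Study of the phase}

The classical trajectories of $H$ and their actions are
\begin{gather*}
\gamma_{u,\eta}(t)=u+2t\eta-t^2e_1,\\
\A^0_{u,\eta}(t)=\int_0^t\big(\tfrac14|\gamma'|^2-\gamma_1\big)=t(|\eta|^2-u_1)-2t^2\eta_1+\tfrac23t^3 .
\end{gather*}
In Fourier variables, $H=|\xi|^2+i\partial_{\xi_1}$. Solving the transport equation gives the Avron--Herbst formula \cite{AH}:
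\[
\widehat{e^{-itH}G}(\xi)=e^{-i(t|\xi|^2+t^2\xi_1+t^3/3)}\,\widehat G(\xi+te_1).
\]
We use it in two forms, both obtained by expanding the exponents. First,
\begin{equation}\label{model1}
e^{-itH}G(u)=(2\pi)^{-d/2}\int e^{i(\eta-te_1)\cdot(u-\gamma_{0,\eta}(t))+i\A^0_{0,\eta}(t)}\,\widehat G(\eta)\dd\eta .
\end{equation}
Second, the unitary operator $W_{t,\eta}F(u)=e^{i\A^0_{u,\eta}(t)}F(\gamma_{u,\eta}(t))$ satisfies
\begin{equation}\label{model2}
W_{t,\eta}=e^{it|D+\eta|^2}e^{-itH}.
\end{equation}

Let $L=\eps^{-\nu}$, where $\nu=\nu(d)>0$ is small, and let $L_1=L^{4d+12}$. In errors of the form $O(\eps^aL^C)$ with $a>0$, the exponents will not depend on $\nu$. Choosing $\nu$ small therefore makes each of them $O(L^{-8})$.

\begin{lem}\label{lem:phase}
Let $|u|\le L_1$, $|\eta|\le2L$, $|t|\le L^2$ and $|b-b_0|\le C\eps^2L^2$. Then $f=f_{\eps^2u,b,2\eps\eta}$ satisfies
\[
\eps^{-2}f(\eps t)=\gamma_{u,\eta}(t)+O(\eps^2L^C),\qquad n\A_f(\eps t)=\A^0_{u,\eta}(t)+O(\eps L^C).
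\]
\end{lem}

\begin{proof}
Taylor expansions of $\sin$ and $\cos$ give the first claim. They also give $\eps^{-1}f'(\eps t)=\gamma'_{u,\eta}(t)+O(\eps^2L^C)$ and $-f''(\eps t)=b_0+O(\eps^2L^C)$. By Lemma~\ref{lem:U} and \eqref{normal}, near $(0,b_0,0)$,
\[
1+\Lambda(x,b,v)=\tfrac\beta2\big(\tfrac14|v|^2-x_1\big)+O(|x|^2+|b-b_0|^2+|v|^3).
\]
We insert this in the definition of $\A_f$ and use $n\beta/2=\eps^{-3}$.
\end{proof}

\subsection{Two parametrices for the propagator}

If $t\mapsto T_t$ is $2\pi/\eps$-periodic, we denote by $T_{[l]}$ the coefficient of $e^{i\eps lt}$ in its Fourier series.

\begin{prop}\label{prop:param}
Let $\|G\|_\Sigma\le1$, with $\widehat G$ supported in $B_L$. There are continuous $2\pi/\eps$-periodic maps $\Tin,\Tout:\R\to L^2(\R^d)$, bounded by $C\eps^{-C}$, such that
\[
\Tin_{[l]}\in\F_n\quad\text{for }l\ge0,\qquad\Tout_{[l]}\perp\F_n\quad\text{for }l<0,
\]
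and
\[
\|\Tin_t-e^{-itH}G\|+\|\Tout_t-e^{-itH}G\|\le CL^{-4}\qquad\text{for }|t|\le L^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the outer parametrix.} Define
\[
W^n_{t,\eta}F(u)=e^{in\A_f(\eps t)}F(\eps^{-2}f(\eps t)),\qquad f=f_{\eps^2u,b_0,2\eps\eta}.
\]
The vector $\eps^{-2}f(\eps t)-u$ does not depend on $u$, so $W^n_{t,\eta}$ is unitary. It is strongly continuous in $(t,\eta)$ and $2\pi/\eps$-periodic in $t$.

Fix $\varrho\in C_c^\infty(B_1)$ with $\varrho\ge0$ and $\int\varrho=1$. With $\delta=L^{-3}$, set
\[
G_\eta=\delta^{-d}\varrho\big((D+\eta)/\delta\big)G,\qquad\Tout_t=\int(W^n_{-t,\eta})^*G_\eta\dd\eta .
\]
Here $G_\eta=0$ for $|\eta|>2L$, and $\int\|G_\eta\|_\Sigma\dd\eta\le CL^{4d+3}$. This gives the uniform bound on $\Tout$. If $F\in\F_n$, Lemma~\ref{lem:exact}(i) shows that $t\mapsto W^n_{t,\eta}F$ has no coefficient of negative index. Hence $\langle\Tout_{[l]},F\rangle=0$ for $l<0$.

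Let $|t|\le L^2$. The adjoints of $W^n_{-t,\eta}$ and $W_{-t,\eta}$ have the form $G\mapsto(e^{-i\alpha_n}G)(\cdot-y_n)$ and $G\mapsto(e^{-i\alpha}G)(\cdot-y)$, with $|\nabla\alpha|=|t|$. By Lemma~\ref{lem:phase}, $y_n-y=O(\eps^2L^C)$, and $\alpha_n-\alpha=O(\eps L^C)$ on $B_{L_1}$. Therefore
\[
\|(W^n_{-t,\eta}-W_{-t,\eta})^*G_\eta\|\le C(\eps L^C+L_1^{-1})\|G_\eta\|_\Sigma .
\]
The integral of this bound over $\eta$ is $O(L^{-4})$. On the other hand, by \eqref{model2},
\[
\int W_{-t,\eta}^*G_\eta\dd\eta=\Big(\int e^{it\delta^2|\xi|^2}\varrho(\xi)\dd\xi\Big)e^{-itH}G=(1+O(L^{-4}))\,e^{-itH}G .
\]
This proves the claims about $\Tout$.

\medskip\noindent
\emph{Step 2: the inner parametrix.} By the implicit function theorem, for small $v$ there is a unique $b_v$ near $b_0$ such that $f_v=f_{0,b_v,v}$ is balanced. The map $v\mapsto b_v$ is $C^2$. It is even, by the symmetry $\varphi\mapsto-\varphi$, so $b_v=b_0+O(|v|^2)$. Define
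\begin{equation}\label{Tin}
\Tin_t(u)=(2\pi)^{-d/2}\int\Phi_{f_{2\eps\eta}}(\eps t,\eps^2u)\,\widehat G(\eta)\dd\eta .
\end{equation}
By \eqref{convex}, this is continuous in $L^2$ and $\|\Tin_t\|\le C\eps^{-d}L^{d/2}$. Since $\F_n$ has finite dimension, Lemma~\ref{lem:exact}(ii) gives $\Tin_{[l]}\in\F_n$ for $l\ge0$.

We now expand the momentum. The function $h(v,\theta)=\nabla Q(f_v(\theta))$ is $C^2$, and
\[
\xi_{f_v}(\theta)=\fint\big(h(v,\theta+\varphi)-h(v,\theta)\big)\cot\tfrac\varphi2\dd\varphi .
\]
The first derivatives of $h$ are Lipschitz, so we may differentiate under the integral. The first derivatives of $\xi$ in $(v,\theta)$ are H\"older continuous with exponent $\frac12$, because $\fint\min(1,s/|\varphi|)\dd\varphi\le C\sqrt s$. At $(v,\theta)=(0,0)$, parity gives $\xi=0$, and the identity $\sin\varphi\cot\frac\varphi2=1+\cos\varphi$ gives $\partial_v\xi=M(0)$ and $\partial_\theta\xi=-M(0)b_0$.

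From now on $|t|\le L^2$ and $\eta\in B_L$. By \eqref{normal}, $\Xi(\eta):=n\eps^2\xi_{f_{2\eps\eta}}(\eps t)$ satisfies
\begin{equation}\label{Xi}
\Xi(\eta)=\eta-te_1+O(\eps^{1/2}L^C),\qquad\partial_\eta\Xi=\mathrm I+O(\eps^{1/2}L^C).
\end{equation}
For $u\in B_{L_1}$ we also have $nE(\eps^2u,f_{2\eps\eta}(\eps t))=O(n\eps^4L^C)=O(\eps L^C)$. Comparing \eqref{Tin} with \eqref{model1} by means of Lemma~\ref{lem:phase} and \eqref{Xi}, we obtain
\begin{equation}\label{local}
\|\Tin_t-e^{-itH}G\|_{L^2(B_{L_1})}=O(\eps^{1/2}L^C).
\end{equation}

\medskip\noindent
\emph{Step 3: the norm of the inner parametrix.} We claim that
\begin{equation}\label{norm}
\|\Tin_t\|\le\|G\|+O(\eps^{1/2}L^C).
\end{equation}
By \eqref{Xi}, $\Xi$ is injective on $B_L$ with Jacobian $1+O(\eps^{1/2}L^C)$. By Plancherel's formula, the operator
\[
J:L^2(B_L)\to L^2(\R^d),\qquad Jk(u)=(2\pi)^{-d/2}\int e^{i\Xi(\eta)\cdot u}k(\eta)\dd\eta,
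\]
has norm at most $1+O(\eps^{1/2}L^C)$.

Write $x=\eps^2u$, $y_\eta=f_{2\eps\eta}(\eps t)$ and $q(\eta)=\nabla Q(y_\eta)-\nabla Q(y_0)$. Then $|q|\le C\eps^2L^3$, so $\sqrt n\,|q|\le C\eps^{1/2}L^3$. We use the identity
\[
E(x,y_\eta)=E(x,y_0)-q(\eta)\cdot(x-y_0)+E(y_0,y_\eta)
\]
and expand $e^{nq\cdot(x-y_0)}$ in a power series. This gives
\[
\Tin_t=\sum_{\mathbf k\in\mathbb N_0^d}\Big[e^{-nE(x,y_0)}\frac{(\sqrt n\,(x-y_0))^{\mathbf k}}{\mathbf k!}\Big]\,J\big((\sqrt n\,q)^{\mathbf k}\,\mathrm a\,\widehat G\big).
\]
Here $\mathrm a(\eta)$ is $e^{-nE(y_0,y_\eta)}$ times a phase independent of $u$, so $|\mathrm a|\le1$. The bracket is at most $1$ for $\mathbf k=0$. For every $\mathbf k$, its modulus is at most $\exp(\sqrt{nd}\,|x-y_0|-nE(x,y_0))$, which is bounded by \eqref{convex}. The terms with $\mathbf k\ne0$ thus contribute $O(\eps^{1/2}L^3)$ in $L^2$, and \eqref{norm} follows.

To conclude, let $X=\Tin_t$ and $Y=e^{-itH}G$. We have $\|uY\|=\|(u+2tD-t^2e_1)G\|\le CL^4$, so the norm of $Y$ outside $B_{L_1}$ is $O(L^{-8})$. By \eqref{local} and \eqref{norm},
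\[
\|X-Y\|^2=\|X\|^2-\|Y\|^2-2\re\langle X-Y,Y\rangle\le C(\eps^{1/2}L^C+L^{-8})\le CL^{-8}.\qedhere
\]
\end{proof}

\subsection{From the propagator to the projector}

\begin{prop}\label{prop:taub}
For all $G$, one has $\|(K_n-\Ke)G\|\le C\eps^{\nu/2}\|G\|_\Sigma$.
\end{prop}

\begin{proof}
A smooth cutoff at frequency $L$ changes $G$ by $O(L^{-1}\|G\|_\Sigma)$ in $L^2$, and multiplies $\|G\|_\Sigma$ by at most a constant. We may thus assume that $G$ is as in Proposition~\ref{prop:param}.

Choose smooth $\vartheta_\pm:\R\to[0,1]$, supported in $\pm[1/L,2L^2]$ and equal to $1$ on $\pm[2/L,L^2]$, with $|\vartheta_\pm^{(j)}|\le C_jL^j$. Write $\vartheta_\pm(\lambda)=\int\chi_\pm(t)e^{-it\lambda}\dd t$. Then $|\chi_\pm(t)|\le C_jL^2(1+|t|/L)^{-j}$ for all $j$. Hence $\int|\chi_\pm|\le CL^3$, and $\int_{|t|>L^2}|\chi_\pm|$ is smaller than any power of $\eps$. By Proposition~\ref{prop:param}, in $L^2$,
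\[
\vartheta_-(H)G=\int\chi_-(t)\Tin_t\dd t+O(L^{-1}),\qquad\vartheta_+(H)G=\int\chi_+(t)\Tout_t\dd t+O(L^{-1}).
\]
For a continuous periodic map, $\int\chi_\pm(t)T_t\dd t$ equals the finite sum $\sum_l\vartheta_\pm(-\eps l)T_{[l]}$. The first integral above therefore lies in $\F_n$, and the second is orthogonal to $\F_n$. Since $\Ke\vartheta_-(H)=\vartheta_-(H)$ and $\Ke\vartheta_+(H)=0$, we obtain
\[
\|(K_n-\Ke)\vartheta_\pm(H)G\|\le CL^{-1}.
\]

The remainder $G-\vartheta_-(H)G-\vartheta_+(H)G$ has norm at most $\|\mathbf 1_{|H|\le2/L}G\|+\|\mathbf 1_{|H|\ge L^2}G\|$. The second term is $O(L^{-1})$, because $\|HG\|\le CL$. For the first one, note that translations along $e_1$ shift $H$ by constants, so that
\[
\langle G,\mathbf 1_{H\le\lambda}G\rangle=\|\Ke\,G(\cdot+\lambda e_1)\|^2 .
\]
This function of $\lambda$ is Lipschitz with constant $2\|G\|\|\partial_1G\|\le2$. Thus $\|\mathbf 1_{|H|\le2/L}G\|\le CL^{-1/2}$.
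\end{proof}

\subsection{Pointwise convergence of the kernel}

To $F=\eps^d(pe^{-nQ})(\eps^2\,\cdot)\in\F_n$ we associate the entire function
\[
F^\sharp(z)=\eps^dp(\eps^2z)\,e^{-nQ(0)-n\eps^2\nabla Q(0)\cdot z}.
\]
For real $|u|\le3R$, one has $F^\sharp(u)=F(u)(1+O(\eps R^2))$. Let $K_n^\sharp(z,z')=\sum_jF_j^\sharp(z)F_j^\sharp(z')$, where $(F_j)$ is a real orthonormal basis of $\F_n$.

\begin{lem}\label{lem:growth}
Let $z=u+iw\in\C^d$ with $|z|\le2R$, and let $1\le\tau\le R$. Then
\[
\Big(\sum_j|F_j^\sharp(z)|^2\Big)^{1/2}\le e^{\mathcal V_\tau(z)+C(\tau+|w|)},\qquad\mathcal V_\tau(z)=\frac{|w|^2}{4\tau}-\tau u_1+\frac{\tau^3}3 .
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:agmon} with $x=\eps^2u$, $b=b_0$, $\sigma=\eps\tau$ and $v=\eps^2w/\sinh\sigma$. By \eqref{Iexp} and \eqref{normal}, $nI\le\mathcal V_\tau(u+iw)+O(\eps R^C)$ for $|u|,|w|\le3R$. Hence, for each such $w$ and each $F\in\F_n$,
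\[
\int_{|u|\le3R}|F^\sharp(u+iw)|^2e^{-2\mathcal V_\tau(u+iw)}\dd u\le C\|F\|^2 .
\]
On the unit ball of $\C^d$ around $z$, $\mathcal V_\tau$ varies by $O(\tau+|w|)$. The submean inequality on this ball gives $|F^\sharp(z)|\le e^{\mathcal V_\tau(z)+C(\tau+|w|)}\|F\|$. It remains to take the supremum over $\|F\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Lemma~\ref{lem:growth}, the functions $K_n^\sharp$ form a normal family on $\C^{2d}$. By Proposition~\ref{prop:taub}, every limit point equals $\Ke$ on $\R^{2d}$. Thus $K_n^\sharp$ converges locally uniformly to the entire extension of $\Ke$, and this extension inherits the bounds which follow from the lemma.

Take $\tau=1$. By Cauchy's estimates, $K_n^\sharp$, $\Ke$ and their gradients are bounded by $e^{CR}=n^{o(1)}$ at real points with $|u|,|u'|\le R+1$. For $0<\delta<1$ and $|u|\le R$, let $\varrho_u=\delta^{-d}\varrho((\cdot-u)/\delta)$, so that $\|\varrho_u\|\|\varrho_{u'}\|_\Sigma\le CR\delta^{-d-1}$. By Proposition~\ref{prop:taub},
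\begin{align*}
|K_n(u,u')-\Ke(u,u')|&\le n^{o(1)}(\delta+\eps)+|\langle\varrho_u,(K_n-\Ke)\varrho_{u'}\rangle|\\
&\le n^{o(1)}\big(\delta+\eps+\eps^{\nu/2}\delta^{-d-1}\big).
\end{align*}
The choice $\delta=\eps^{\nu/(2d+4)}$ proves \eqref{abs}, for $K_n$ as well as for $K_n^\sharp$.

For \eqref{rel}, consider on the slit disc $\{\zeta\in\C:|\zeta|<R\}\setminus(-\infty,0]$ the holomorphic function
\[
k(\zeta)=(K_n^\sharp-\Ke)(\zeta e_1,\zeta e_1)\,e^{\frac43\zeta^{3/2}} .
\]
Write $\sqrt\zeta=s+is'$ with $s\ge0$, and take $\tau=s+1$. Since $\re\zeta=s^2-s'^2$ and $\im\zeta=2ss'$,
\[
\mathcal V_\tau(\zeta e_1)\le2ss'^2-\tfrac23s^3+s'^2+s+\tfrac13\le-\tfrac23\re\zeta^{3/2}+C(1+|\zeta|).
\]
By Lemma~\ref{lem:growth}, $|k|\le e^{CR}=n^{o(1)}$ in the slit disc. On the slit the exponential has modulus one, so $|k|\le Cn^{-c}$ there by \eqref{abs}. Seen from $(0,R/2]$, the slit has harmonic measure at least an absolute constant. The two-constants theorem gives $|k(r)|\le Cn^{-c'}$ for $0\le r\le R/2$, with $c'=c'(d)>0$.

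Finally, $\Ai(r)^2\sim e^{-\frac43r^{3/2}}/(4\pi\sqrt r)$ as $r\to+\infty$, and Laplace's method in \eqref{Kedge} gives
\begin{equation}\label{Ktail}
\Ke(re_1,re_1)\sim(8\pi)^{-\frac{d+1}2}\,r^{-\frac{d+3}4}e^{-\frac43r^{3/2}} .
\end{equation}
Hence $\Ke(re_1,re_1)e^{\frac43r^{3/2}}\ge cR^{-(d+3)/4}$ on $[0,R/2]$. This proves \eqref{rel}, after decreasing $c$.
\end{proof}

\section{Fluctuations of the outermost particle}\label{sec:4}

We return to the original coordinates and assume $d\ge2$. Fix $\lambda\in\R$ and set
\[
r_n=\big(\tfrac34(a_n+\lambda)\big)^{2/3},\qquad\mathcal O_n=\{n^{2/3}\mathfrak d>r_n\},\qquad\mathcal T_n=\mathbf 1_{\mathcal O_n}\Pi_n\mathbf 1_{\mathcal O_n}.
\]
Note that $r_n$ is of order $(\log n)^{2/3}=o(R)$. The event in Theorem~\ref{thm:gumbel} is that $\mathcal O_n$ contains no particle. Its probability is $\det(\mathrm I-\mathcal T_n)$ \cite{So}.

\begin{lem}\label{lem:trace}
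As $n\to\infty$, $\tr\mathcal T_n\to e^{-\lambda}$.
\end{lem}

\begin{proof}
The vector field $b$ is transverse to $\partial S$, since $b\cdot\nabla U=\beta>0$. Near $\partial S$ we can therefore use the coordinates
\[
x=x_0+\eps^2r\,b(x_0)/2=x_0+\eps^2A(re_1),\qquad x_0\in\partial S,
\]
where $\eps$ and $A$ depend on $x_0$ as in \eqref{scale}. In the layer $0\le r\le R/2$,
\[
\mathrm dx=(1+o(1))\frac{\beta\eps^2}{2|\nabla U|}\dd r\dd\mathsf s(x_0),\qquad n^{2/3}\mathfrak d(x)=r+O(\eps^2R^2).
\]
Beyond this layer, $U\ge1+cn^{-2/3}R$. Since $R^{3/2}/\log n\to\infty$, Proposition~\ref{prop:tail} shows that the integral of $\Pi_n(x,x)$ over that region tends to zero.

In the layer we apply \eqref{rel}. By \eqref{scale}, $|\det A|=(\beta/4)^{d/2}(\det M)^{-1/2}$, so
\[
\frac{\beta\,\eps^{2-2d}}{2|\det A|}=n^{\frac{2(d-1)}3}\,2^{d/2}\Big(\frac\beta2\Big)^{\frac{d+2}6}\sqrt{\det M}.
\]
By \eqref{Ktail}, the integral of $\Ke(re_1,re_1)$ from $r_n+O(\eps^2R^2)$ to $R/2$ is asymptotic to
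\[
\tfrac12(8\pi)^{-\frac{d+1}2}\,r_n^{-\frac{d+5}4}e^{-\frac43r_n^{3/2}} .
\]
Altogether,
\[
\tr\mathcal T_n=(1+o(1))\,\Upsilon\,n^{\frac{2(d-1)}3}\big(\tfrac34(a_n+\lambda)\big)^{-\frac{d+5}6}e^{-a_n-\lambda}+o(1).
\]
Since $\frac34a_n\sim\frac{d-1}2\log n$, this tends to $e^{-\lambda}$.
\end{proof}

\begin{lem}\label{lem:norm}
As $n\to\infty$, $\|\mathcal T_n\|\to0$.
\end{lem}

\begin{proof}
We must bound $\int_{\mathcal O_n}|\psi|^2$ for $\psi\in\mathcal H_n$ with $\|\psi\|=1$. Since $|\psi(x)|^2\le\Pi_n(x,x)$, the region beyond the layer is negligible, as in the previous proof. Cover the layer by $O(n^{(d-1)/3})$ balls of radius $n^{-1/3}$ centred on $\partial S$.

On the ball with centre $x_0$, apply Lemma~\ref{lem:agmon} with $b=b(x_0)$, $v=0$ and $\sigma=\eps\sqrt{r_n}$. The points of $\mathcal O_n$ in this ball satisfy $U(x)-1\ge\frac\beta2\eps^2r_n(1-C\eps)$. By \eqref{Iexp} and \eqref{second}, at these points,
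\[
nI\le-r_n^{3/2}+\tfrac13r_n^{3/2}+C\sqrt{r_n}.
\]
They therefore carry mass at most $\exp(-\frac43r_n^{3/2}+C\sqrt{r_n})=n^{-2(d-1)/3+o(1)}$. The sum over the balls is $n^{-(d-1)/3+o(1)}$, which tends to zero because $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
The operator $\mathcal T_n$ is non-negative. Once $\|\mathcal T_n\|\le\frac12$, we have
\[
|\log\det(\mathrm I-\mathcal T_n)+\tr\mathcal T_n|\le\|\mathcal T_n\|\tr\mathcal T_n .
\]
Lemmas~\ref{lem:trace} and~\ref{lem:norm} then give $\det(\mathrm I-\mathcal T_n)\to\exp(-e^{-\lambda})$.
\end{proof}

\end{document}
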